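\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exact Convergence and Optimal Last-Iterate Rates for Discounted Mirror Descent in Monotone Concave Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study discounted mirror descent (DMD) with a time-varying discount $\epsilon(t)$. We show that a nonincreasing discount guarantees convergence in $\mu$-hypo-monotone concave games if and only if $\int_0^\infty(\epsilon(t)-\mu)\,dt=+\infty$. In a monotone game with vanishing discount, the limit is an exact Nash equilibrium. No discount schedule gives projected DMD a worst-case rate better than $t^{-1/2}$. We overcome this barrier with a discrete-time variant that discounts in the primal space and uses one gradient and one mirror map per round. In every $L$-Lipschitz monotone game, for any norm and any $\rho$-strongly convex regularizer with range $R$, the profile played in round $k+1$ has equilibrium gap at most $8LR/(\rho k)$. As a function of these parameters, the bound is optimal among deterministic methods up to an absolute constant.
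\end{abstract}

\section{Introduction}

Mirror descent can cycle forever in a monotone game \cite{MPP}. Gao and Pavel \cite{GP} showed that a constant discount on the dual variable removes the cycles. Their discounted mirror descent (DMD) converges in monotone games, and in hypo-monotone games if the regularization is strong enough. The limit, however, is an equilibrium of a \emph{perturbed} game. In this note we determine when discounting leads to an \emph{exact} Nash equilibrium, and how fast the actions that are actually played can approach one.

\emph{Literature review:} For a constant discount, exponential convergence to the perturbed equilibrium was proved in \cite{GPrates}. Exact convergence has been obtained by changing the dynamics, either through a second-order term, for interior equilibria \cite{MD2}, or through a resolvent or extragradient correction \cite{TMD}. Vanishing regularization is well understood in Hilbert space. Cominetti, Peypouquet and Sorin \cite{CPS} proved that a Tikhonov-regularized monotone flow converges when the vanishing parameter is non-integrable and of bounded variation, and rates are given in \cite{BN}. These works rely on the flow being a contraction, a property that mirror dynamics lack.

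In discrete time, Euclidean methods attain the last-iterate rate $O(1/k)$ in Lipschitz monotone games \cite{YR,CZ,SNB}. On a simplex their constants can grow polynomially with the number of actions. Mirror-prox \cite{Nem04} adapts to the geometry, but its guarantee concerns an average that is not played. The last iterate of optimistic multiplicative weights can be arbitrarily slow \cite{forget}. In matrix games, a fixed entropic regularization loses only a logarithm, but must be tuned to the horizon \cite{CWC}. Two results are closest to ours. Cai, Luo, Wei and Zheng \cite{A2L} obtain the rate $O(\log n/k)$ at every round in zero-sum polymatrix games with $n$ actions. Their method needs linear payoffs, and they point out that it does not cover concave games. Chen and Mazumdar \cite{CM} allow nonlinear monotone operators, and obtain a rate of order $k^{-1/2}$ with smoothed best responses.

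\emph{Contributions:} We first give a necessary and sufficient condition on a nonincreasing discount for DMD to converge (Theorem~\ref{thm:conv}). It contains both convergence theorems of \cite{GP}, without their coercivity and finiteness hypotheses. It also reaches the critical hypo-monotonicity level, and gives exact convergence in monotone games, including to boundary equilibria. Next, we show that the best worst-case rate of projected DMD is $t^{-1/2}$ (Theorem~\ref{thm:slow}). Our main quantitative result (Theorem~\ref{thm:fast}) is that an optimistic variant attains the optimal rate $O(LR/(\rho k))$ at every round, in every Lipschitz monotone game and for every norm. To our knowledge, it is the first such guarantee that requires neither Euclidean geometry nor linear payoffs. The order $1/k$ persists when the players know no constants of the game (Theorem~\ref{thm:adapt}).

Sections II and III give the background and the dynamics. Section IV treats DMD and Section V its optimistic variant. Examples and conclusions follow in Sections VI and VII. Propositions are proved in the Appendix.

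\section{Background}

\subsection{$N$-Player Concave Games}

Player $p\in\{1,\dots,N\}$ chooses $x^p\in\Omega^p\subseteq\R^{n_p}$ and receives the payoff $\mathcal U^p(x^p;x^{-p})$. Let $\Omega=\prod_p\Omega^p$. The pseudo-gradient is $U=(U^p)_p$, where $U^p=\nabla_{x^p}\mathcal U^p$. Each $\R^{n_p}$ carries an arbitrary norm. On the product we use $\|x\|^2=\sum_p\|x^p\|^2$, with dual norm $\|z\|_\star^2=\sum_p\|z^p\|_\star^2$. Assumptions~\ref{as:game} and~\ref{as:reg} hold throughout.

\begin{assumption}\label{as:game}
Each $\Omega^p$ is nonempty, closed and convex, each $\mathcal U^p$ is concave and differentiable in $x^p$, and $U$ is continuous on $\Omega$.
\end{assumption}

A profile $x\in\Omega$ is a Nash equilibrium if and only if
\[
\gap(x):=\sup_{q\in\Omega}\ip{U(x)}{q-x}
\]
is zero. By concavity, $\gap(x)$ bounds the sum of the players' gains from unilateral deviations. The game is \emph{monotone} if $\ip{U(x)-U(x')}{x-x'}\le0$ on $\Omega$, and \emph{$L$-Lipschitz}, $L>0$, if $\|U(x)-U(x')\|_\star\le L\|x-x'\|$ on $\Omega$. When $\Omega$ is compact, we write $D$ for its diameter and $G=\max_\Omega\|U\|_\star$. The gap of an $L$-Lipschitz game is then $(G+LD)$-Lipschitz.

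\subsection{Regularizers and Fenchel Duality}

\begin{assumption}\label{as:reg}
Each regularizer $\vartheta^p$ is closed, convex and supercoercive, with $\dom\vartheta^p=\Omega^p$ and $\min\vartheta^p=0$. In addition it is (i) $\rho$-strongly convex, or (ii) Legendre, or (iii) strictly convex and continuous on $\Omega^p$.
\end{assumption}

Types (i) and (ii) are those of \cite{GP}. Supercoercivity, i.e., superlinear growth, is equivalent to the conjugate being finite everywhere, which is also required there. Let $\vartheta(x)=\sum_p\vartheta^p(x^p)$ and $R=\sup_\Omega\vartheta\le\infty$. We use the following facts from \cite[Secs.~23--26]{Rock}. The conjugate $\vartheta^\star$ is continuously differentiable, and its gradient is the mirror map
\[
C(z)=(C^p(z^p))_p=\argmax_{y\in\Omega}\,[\ip zy-\vartheta(y)].
\]
We have $x=C(z)$ if and only if $z\in\partial\vartheta(x)$. The range of $C$ contains the relative interior $\rint\Omega$. For type (ii), the range of $C^p$ is $\interior\Omega^p$, on which $\vartheta^p$ is continuous and strictly convex.

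For $q\in\Omega$ and $x=C(z)$, the Fenchel coupling \cite{MS} is
\begin{equation}\label{eq:F}
F(q,z)=\vartheta(q)+\vartheta^\star(z)-\ip zq=\vartheta(q)-\vartheta(x)+\ip z{x-q}\ge0 .
\end{equation}
It vanishes only if $q=x$. If $\vartheta$ is $\rho$-strongly convex, then $F(q,z)\ge\frac\rho2\|q-x\|^2$.

\section{Problem Setup}

Given a continuous discount $\epsilon:[0,\infty)\to[0,\infty)$, we consider the DMD dynamics
\begin{equation}\label{eq:DMD}
\dot z^p=U^p(x)-\epsilon(t)z^p,\qquad x^p=C^p(z^p).
\end{equation}
Local solutions exist by Peano's theorem. The system of \cite{GP} is $\dot{\tilde z}=\gamma(U(x)-\tilde z)$, $x=C(\tilde z/\epsilon)$. Setting $z=\tilde z/\epsilon$ and rescaling time by $\gamma/\epsilon$ turns it into \eqref{eq:DMD} with constant $\epsilon>0$.

For a number $\epsilon\ge0$, the equilibria of the game with payoffs $\mathcal U^p-\epsilon\vartheta^p$ form the set
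\[
E_\epsilon=\{x\in\Omega:\ip{U(x)}{q-x}\le\epsilon(\vartheta(q)-\vartheta(x))\ \ \forall q\in\Omega\}.
\]
Thus $E_0$ is the set of Nash equilibria. For $\epsilon>0$, $x\in E_\epsilon$ if and only if $x=C(U(x)/\epsilon)$.

Following \cite{GPrates}, we call the game \emph{$\mu$-hypo-monotone relative to $\vartheta$}, where $\mu\ge0$, if
\begin{equation}\label{eq:hypo}
\ip{U(x)-U(q)}{x-q}\le\mu\ip{z-w}{x-q}\qquad\text{whenever }x=C(z),\ q=C(w).
\end{equation}
For $\mu=0$ this is monotonicity, by continuity of $U$. If $\vartheta$ is $\rho$-strongly convex and the left side is at most $\mu_0\|x-q\|^2$, as in \cite{GP}, then \eqref{eq:hypo} holds with $\mu=\mu_0/\rho$.

\section{Convergence of Discounted Mirror Descent}

\subsection{Properties of Mirror Maps and Equilibria}

\begin{prop}\label{prop:F}
Let $q\in\Omega$, with $q^p\in\interior\Omega^p$ for every player whose regularizer is only of type (ii). If $F(q,z_j)$ is bounded, then $C(z_j)$ is bounded. If $F(q,z_j)\to0$, then $C(z_j)\to q$.
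\end{prop}

\begin{prop}\label{prop:E}
Suppose \eqref{eq:hypo} holds. Then (i) $E_\epsilon$ is a singleton for every $\epsilon>\mu$, and (ii) $E_\mu$ equals the closed convex set
\begin{equation}\label{eq:minty}
\{x\in\Omega:\ip{U(C(w))-\mu w}{x-C(w)}\ge0\ \ \forall w\}.
\end{equation}
\end{prop}

\subsection{A Sharp Convergence Criterion}

\begin{thm}\label{thm:conv}
Let the game be $\mu$-hypo-monotone relative to $\vartheta$. Let $\epsilon(t)$ be nonincreasing with limit $\bar\epsilon$, and suppose that
\begin{equation}\label{eq:crit}
\int_0^\infty(\epsilon(t)-\mu)\,dt=+\infty .
\end{equation}
If $\bar\epsilon=\mu$, assume $E_\mu\ne\varnothing$. If $\bar\epsilon=0$, assume that each regularizer is of type (i) or (iii). Then every maximal solution of \eqref{eq:DMD} is defined for all $t\ge0$, and $x(t)$ converges to the unique minimizer $x^\star$ of $\vartheta$ on $E_{\bar\epsilon}$. If $\bar\epsilon>0$, then also $z(t)\to U(x^\star)/\bar\epsilon$.

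Conversely, for every $\mu\ge0$ there are a game and a regularizer satisfying these hypotheses for which $x(t)$ fails to converge, from some initial condition, under every nonincreasing discount that violates \eqref{eq:crit}.
\end{thm}

\begin{proof}
Put $\sigma=\epsilon-\mu$, $\bar\sigma=\bar\epsilon-\mu$ and $B(t)=\exp\int_0^t\sigma$. By \eqref{eq:crit}, $\sigma\ge\bar\sigma\ge0$ and $B\to\infty$. The set $E_{\bar\epsilon}$ is nonempty, closed and convex, and lies in the range of $C$ if $\bar\epsilon>0$. Hence $\vartheta$ is strictly convex on it, $x^\star$ is well defined, and Proposition~\ref{prop:F} applies to $x^\star$.

For $q\in\Omega$ let $V_q(t)=F(q,z(t))$. By \eqref{eq:F},
\begin{equation}\label{eq:Vq}
\dot V_q=\ip{\dot z}{x-q}=\ip{U(x)-\mu z}{x-q}-\sigma\,\big(V_q+\vartheta(x)-\vartheta(q)\big).
\end{equation}
We claim that $\ip{U(x)-\mu z}{x-x^\star}\le\bar\sigma(\vartheta(x)-\vartheta(x^\star))$. If $\bar\sigma=0$, this is \eqref{eq:minty}. Otherwise $z^\star=U(x^\star)/\bar\epsilon\in\partial\vartheta(x^\star)$, and \eqref{eq:hypo} bounds the left side by $\bar\sigma\ip{z^\star}{x-x^\star}$, which gives the claim. So $V=V_{x^\star}$ satisfies
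\begin{equation}\label{eq:V}
\dot V\le-\sigma V+(\sigma-\bar\sigma)\big(\vartheta(x^\star)-\vartheta(x)\big).
\end{equation}
Since $\vartheta\ge0$, we get $\dot V\le\sigma(\vartheta(x^\star)-V)$, so $V$ is bounded. By Proposition~\ref{prop:F}, $x$ and $U(x)$ are bounded, and the solution is global. If $\bar\sigma>0$, then $\dot V\le-\bar\sigma V+o(1)$, so $V\to0$.

Now let $\bar\sigma=0$. For $t>0$ define the weighted average
\[
m(t)=\frac1{B(t)-1}\int_0^t\dot B(s)x(s)\,ds\in\Omega .
\]
Multiply \eqref{eq:V} by $B$, integrate, and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
B(t)V(t)\le V(0)+(B(t)-1)\big(\vartheta(x^\star)-\vartheta(m(t))\big).
\end{equation}
It remains to locate the cluster points of the bounded curve $m$. Fix $w$, and set $q=C(w)$, $c=U(q)-\mu w$ and $f=BV_q\ge0$. By \eqref{eq:hypo} and \eqref{eq:Vq}, $\dot f\le B\ip c{x-q}+\dot B\,\vartheta(q)$. Because $\sigma$ is nonnegative and nonincreasing,
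\[
\int_0^t\sigma\dot f\,ds=\sigma(t)f(t)-\sigma(0)f(0)-\int_0^tf\,d\sigma\ge-\sigma(0)f(0).
\]
Using $\sigma B=\dot B$, we obtain
\[
-\sigma(0)f(0)\le(B(t)-1)\ip c{m(t)-q}+\vartheta(q)\int_0^t\sigma\dot B\,ds .
\]
The last integral is $o(B(t))$, since $\sigma\to0$. Thus $\liminf\ip c{m(t)-q}\ge0$ for every $w$, and by \eqref{eq:minty} all cluster points of $m$ lie in $E_\mu$. Lower semicontinuity gives $\liminf\vartheta(m(t))\ge\vartheta(x^\star)$, and \eqref{eq:jensen} yields $V\to0$.

In both cases $x(t)\to x^\star$ by Proposition~\ref{prop:F}. If $\bar\epsilon>0$, then $z$ solves a stable linear equation with convergent coefficients and input, so $z\to U(x^\star)/\bar\epsilon$.

For the converse, take $\Omega^1=\Omega^2=\R^2$, $\vartheta=\frac12\|\cdot\|_2^2$, and
\[
\mathcal U^1=\ip{x^1}{Qx^2},\qquad\mathcal U^2=\ip{x^2}{Qx^1},\qquad Q=\begin{bmatrix}\mu&-1\\1&\mu\end{bmatrix}.
\]
The map $U$ is linear and $\ip{U(x)}x=2\mu\ip{x^1}{x^2}\le\mu\|x\|_2^2$, so \eqref{eq:hypo} holds. It has no real eigenvalue, so every $E_\epsilon$ equals $\{0\}$. Identifying $\R^2$ with $\mathbb C$, one solution is $x^1=x^2=\exp(\mathrm it-\int_0^t\sigma)$. If $\sigma$ is nonincreasing and \eqref{eq:crit} fails, then $\int_0^t\sigma$ is bounded above. This solution then rotates forever and stays away from the origin.
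\end{proof}

\begin{remark}
A constant $\epsilon>\mu$ gives Theorems 1 and 2 of \cite{GP}. In a monotone game that has an equilibrium, any $\epsilon(t)\downarrow0$ with $\int\epsilon=\infty$ gives exact convergence, for example $\epsilon(t)=1/(1+t)$. The proof never tracks the perturbed equilibria, so it needs no slow-variation condition such as $\dot\epsilon/\epsilon^2\to0$.
\end{remark}

\subsection{The Worst-Case Rate of DMD}

\begin{thm}\label{thm:slow}
Let $z(0)=0$.
\begin{itemize}
\item[(i)] Let the game be monotone and $L$-Lipschitz, with $\Omega$ compact. Let $\vartheta$ be $\rho$-strongly convex and $K$-Lipschitz on $\Omega$. If $\epsilon(t)=(1+t)^{-1/2}$, then $\gap(x(t))\le c(1+t)^{-1/2}$, where $c$ depends only on $L,G,D,K,\rho$.
\item[(ii)] Let $\Omega^1=\Omega^2=[0,1]$ and $\vartheta^p=\frac12(x^p)^2$, and fix any continuous discount. Let $g(t)$ be the supremum of $\gap(x(t))$ over the zero-sum games $\mathcal U^1=-\mathcal U^2=\delta x^1-x^2(x^1-\frac12)$, $0<\delta\le\frac12$. Then $\int_0^Tg\ge\frac12\sqrt T-\frac14$ for all $T>0$. In particular, $\limsup_{t\to\infty}\sqrt t\,g(t)\ge\frac14$.
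\end{itemize}
\end{thm}

\begin{proof}
(i) Fix $T$. Let $E_{\epsilon(T)}=\{\bar x\}$ and $V=F(\bar x,z)$. On $[0,T]$, the derivation of \eqref{eq:V} applies with $\mu=0$ and with $\epsilon(T)$ in place of $\bar\epsilon$. Since $\vartheta(\bar x)-\vartheta(x)\le K\sqrt{2V/\rho}$, Young's inequality gives
\[
\dot V\le-\frac\epsilon2V+\frac{K^2(\epsilon-\epsilon(T))^2}{\rho\epsilon}.
\]
With $s=\sqrt{1+t}$ and $\bar s=\sqrt{1+T}$, this reads $dV/ds\le-V+2K^2(\bar s-s)^2/(\rho\bar s^2)$. Hence $V(T)\le Re^{1-\bar s}+4K^2/(\rho\bar s^2)$, where $R\le KD$. The claim follows from
$\gap(x(T))\le\gap(\bar x)+(G+LD)\sqrt{2V(T)/\rho}$ and $\gap(\bar x)\le R/\bar s$.

(ii) Here $U=(\delta-x^2,\,x^1-\frac12)$ and $C^p$ is the projection onto $[0,1]$, so solutions are unique. Define
\[
B(t)=e^{\int_0^t\epsilon},\quad A(t)=\int_0^tB,\quad\tau=\frac AB,\quad\bar\tau(t)=\frac1{A(t)}\int_0^t\tau B,\quad M(t)=\max\Big\{1,\sup_{0<s\le t}\bar\tau(s)\Big\}.
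\]
Then $\dot\tau=1-\epsilon\tau$, $\bar\tau(0^+)=0$ and $\dot{\bar\tau}=1-\bar\tau/\tau\le1$. So $M$ is nondecreasing and Lipschitz, with $M(0)=1$.

Fix $t>0$ and choose $\delta=1/(2M(t))$. On $[0,t]$ the solution is
\[
z^1=\delta\tau,\qquad x^1=\min\{1,\delta\tau\},\qquad z^2(s)=\frac1{B(s)}\int_0^s(x^1-\tfrac12)B,\qquad x^2=0 .
\]
Indeed, these formulas give $z^2\le\tau(\delta\bar\tau-\frac12)\le0$, which is consistent with $x^2=0$. Put $h=(x^1(t)-\frac12)_+$, so that $2h=\min\{1,(\tau/M-1)_+\}$ at time $t$. Then
\[
g(t)\ge\delta(1-x^1(t))+h\ge\delta(\tfrac12-h)+h\ge\frac1{4M(t)}+\frac h2 .
\]
Wherever $M$ is differentiable, either $\dot M=0$, or $M=\bar\tau$ and $\dot M=1-M/\tau\le\min\{1,\tau/M-1\}$. In both cases $\dot M\le2h$. Thus $4g\ge1/M+\dot M$ almost everywhere. The function $g$ is lower semicontinuous, hence measurable, and
$4\int_0^Tg\ge T/M(T)+M(T)-1\ge2\sqrt T-1$.
\end{proof}

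The obstruction in (ii) is the memory stored in $z^2$, which delays the second player's reaction. A similar mechanism underlies the lower bound of \cite{forget} for undiscounted methods.

\section{Optimal Rates by Discounting in the Primal Space}

We now move the memory from the dual space to the primal space. Throughout this section the game is monotone and $L$-Lipschitz, and every $\vartheta^p$ is $\rho$-strongly convex. Starting from $y_0=\bar y_0=C(0)$, the \emph{optimistic DMD} iteration is, for $k\ge1$,
\begin{equation}\label{eq:ODMD}
\begin{cases}
x_k^p=(1-\lambda_k)\bar y_{k-1}^p+\lambda_ky_{k-1}^p,\\
y_k^p=C^p\big(U^p(x_k)/\epsilon_k^p\big),\\
\bar y_k^p=(1-\lambda_k)\bar y_{k-1}^p+\lambda_ky_k^p .
\end{cases}
\end{equation}
In round $k$, player $p$ plays $x_k^p$ and observes only $U^p(x_k)$. The variable $\bar y_k$ is a discounted average of smoothed best responses, and $x_k$ predicts it by assuming that the last response repeats.

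\begin{remark}
Playing $\bar y_{k-1}$ instead of $x_k$ gives smoothed fictitious play, as in \cite{CM}. Our Lyapunov function is modelled on the regularized gap used for such dynamics in \cite{HS,HLMS}. The prediction is the optimistic step of \cite{Popov,RS}, and the coupling of three sequences resembles Nesterov's excessive gap technique \cite{Nes}. If $U$ is affine, then $U(x_k)$ is a weighted average of the past $U(y_i)$, which is the identity behind \cite{A2L}. With the parameters of Theorem~\ref{thm:fast}, $y_k$ is then an optimistic discretization of \eqref{eq:DMD} with $\epsilon(t)=1/t$. For nonlinear $U$ the identity fails, and inequality \eqref{eq:mono} below takes its place.
\end{remark}

\subsection{A Lyapunov Inequality}

Let $a_k>0$ and $A_k=a_1+\dots+a_k$, with $A_0=0$. Let $0<B_0^p\le B_1^p\le\cdots$. Take $\lambda_k=a_k/A_k$ and $\epsilon_k^p=B_k^p/A_k$, and define
\[
\psi_k(q)=\sum_pB_k^p\vartheta^p(q^p),\qquad|v|_k^2=\rho\sum_pB_k^p\|v^p\|^2,\qquad d_k=y_k-y_{k-1},
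\]
\[
S_k=A_kU(\bar y_k),\qquad e_k=A_k\big(U(\bar y_k)-U(x_k)\big),\qquad P_k=\ip{S_k}{y_k-\bar y_k}-\psi_k(y_k),
\]
with $d_0=e_0=0$. Note that $S_0=0$ and $P_0=0$.

\begin{lem}\label{lem:P}
For $k\ge1$ and $q\in\Omega$, we have $\|e_k\|_\star\le a_kL\|d_k\|$ and
\begin{align}
\ip{S_k}{q-y_k}&\le\psi_k(q)-\psi_k(y_k)+\ip{e_k}{q-y_k}-\tfrac12|q-y_k|_k^2,\label{eq:opt}\\
P_k&\le P_{k-1}+\ip{e_{k-1}}{d_k}-\tfrac12|d_k|_{k-1}^2-(\psi_k-\psi_{k-1})(y_k).\label{eq:step}
\end{align}
\end{lem}

\begin{proof}
The bound on $e_k$ follows from $\bar y_k-x_k=\lambda_kd_k$. The point $y_k$ maximizes $\ip{S_k-e_k}\cdot-\psi_k$, so strong convexity gives \eqref{eq:opt}. This holds for $k=0$ as well. Next, the vector $A_k(y_k-\bar y_k)=A_{k-1}(y_k-\bar y_{k-1})$ is a nonnegative multiple of $\bar y_k-\bar y_{k-1}$. By monotonicity, its inner product with $U(\bar y_k)-U(\bar y_{k-1})$ is nonpositive. That is,
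\begin{equation}\label{eq:mono}
\ip{S_k}{y_k-\bar y_k}\le\ip{S_{k-1}}{y_k-\bar y_{k-1}}=P_{k-1}+\psi_{k-1}(y_{k-1})+\ip{S_{k-1}}{d_k}.
\end{equation}
Bounding the last term by \eqref{eq:opt}, at index $k-1$ with $q=y_k$, gives \eqref{eq:step}.
\end{proof}

\subsection{Last-Iterate Convergence}

\begin{thm}\label{thm:fast}
Suppose that $E_0\ne\varnothing$, and let $x^\star$ minimize $\vartheta$ on $E_0$. Run \eqref{eq:ODMD} with
\[
\lambda_k=\frac2{k+1},\qquad\epsilon_k^p=\frac{4L}{\rho k}.
\]
Then $x_k\to x^\star$, and for all $k\ge1$ and $q\in\Omega$,
\begin{equation}\label{eq:rate}
\ip{U(x_{k+1})}{q-x_{k+1}}\le\frac{4L}{\rho k}\Big(\vartheta(q)+\min\{R,\,4\vartheta(x^\star)\}\Big).
\end{equation}
In particular, $\gap(x_{k+1})\le 8LR/(\rho k)$ for all $k\ge1$.
\end{thm}

\begin{proof}
Replacing $U$ by $U/L$ and $\vartheta$ by $\vartheta/\rho$, we may assume $L=\rho=1$; the iterates do not change. The parameters correspond to $a_k=k$, $A_k=k(k+1)/2$ and $B_k^p=2(k+1)$. By Lemma~\ref{lem:P},
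\[
P_k\le P_{k-1}+\tfrac{k-1}2\big(\|d_{k-1}\|^2+\|d_k\|^2\big)-k\|d_k\|^2-2\vartheta(y_k).
\]
With $\Theta_k=\sum_{i=1}^k\vartheta(y_i)$, induction gives
\begin{equation}\label{eq:Pk}
P_k\le-\tfrac{k+1}2\|d_k\|^2-2\Theta_k .
\end{equation}
Let $\theta\in[\frac k{k+2},1]$ and $\xi=\theta\bar y_k+(1-\theta)y_k$. Then $\ip{S_k}{q-\xi}=\ip{S_k}{q-y_k}+\theta(P_k+\psi_k(y_k))$. Write $r=\|q-y_k\|$. By \eqref{eq:opt}, \eqref{eq:Pk} and $\psi_k\ge0$,
\[
\ip{S_k}{q-\xi}\le2(k+1)\vartheta(q)-2\theta\Theta_k+k\|d_k\|r-(k+1)r^2-\theta\tfrac{k+1}2\|d_k\|^2 .
\]
Since $k^2\le\theta(k+1)^2$, we have $k\|d_k\|r\le\frac{k+1}2(r^2+\theta\|d_k\|^2)$. Dividing by $(k+1)/2$ yields
\begin{equation}\label{eq:key}
k\ip{U(\bar y_k)}{q-\xi}+\|q-y_k\|^2\le4\vartheta(q)-\frac{4\theta\,\Theta_k}{k+1}.
\end{equation}

First take $\theta=1$, so that $\xi=\bar y_k$, and $q=x^\star$. The inner product is nonnegative by monotonicity, so
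\begin{equation}\label{eq:dist}
\|y_k-x^\star\|^2\le4\Big(\vartheta(x^\star)-\frac{\Theta_k}{k+1}\Big)\le4\vartheta(x^\star).
\end{equation}

Next take $\theta=k/(k+2)$, so that $\xi=x_{k+1}$ and $\xi-\bar y_k=\frac2k(y_k-\xi)$. Monotonicity gives $\ip{U(\xi)-U(\bar y_k)}{y_k-\xi}\le0$. Hence, by Lipschitz continuity,
\[
k\ip{U(\xi)-U(\bar y_k)}{q-\xi}\le k\ip{U(\xi)-U(\bar y_k)}{q-y_k}\le2\|y_k-\xi\|\|q-y_k\|\le\|y_k-\xi\|^2+\|q-y_k\|^2 .
\]
Adding \eqref{eq:key} gives $k\ip{U(\xi)}{q-\xi}\le4\vartheta(q)+\|y_k-\xi\|^2$. Now \eqref{eq:key} with $q=\xi$ shows that $\|y_k-\xi\|^2\le4R$. Also, $\xi$ is a convex combination of $y_1,\dots,y_k$, so \eqref{eq:dist} shows that $\|y_k-\xi\|^2\le16\vartheta(x^\star)$. This proves \eqref{eq:rate}.

Finally, $(\bar y_k)$ is bounded by \eqref{eq:dist}, and its cluster points lie in $E_0$ by \eqref{eq:key} with $\theta=1$. So its distance to the closed convex set $E_0$ tends to zero. Summing the identity $2y_i=\bar y_i+i\bar y_i-(i-1)\bar y_{i-1}$ gives
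\[
m_k:=\frac1k\sum_{i=1}^ky_i=\frac12\bar y_k+\frac1{2k}\sum_{i=1}^k\bar y_i ,
\]
so the distance from the bounded sequence $(m_k)$ to $E_0$ also tends to zero. By Jensen's inequality and lower semicontinuity, $\liminf\Theta_k/k\ge\liminf\vartheta(m_k)\ge\vartheta(x^\star)$. Then \eqref{eq:dist} gives $y_k\to x^\star$, and the weighted averages $\bar y_k$ and $x_k$ have the same limit.
\end{proof}

The dependence on $L$, $R/\rho$ and $k$ cannot be improved. Lower bounds of this order are known \cite{Nem92,OX}. We include a short version with an explicit constant.

\begin{prop}\label{prop:lower}
Fix $k\ge1$ and any deterministic rule that chooses $x_i\in\Omega$ from $U(x_1),\dots,U(x_{i-1})$, where $\Omega^1=\Omega^2$ is the Euclidean unit ball of $\R^{2k}$. There is a monotone $2$-Lipschitz zero-sum game in which $\gap(x_k)\ge1/k$. For $\vartheta^p=\frac12\|\cdot\|_2^2$, this bound equals $LR/(2\rho k)$.
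\end{prop}

\subsection{Unknown Lipschitz Constant}

Let each step of \eqref{eq:ODMD} now occupy two rounds, in which $x_k$ and then $\bar y_k$ are played. Player $p$ then observes $e_k^p$, and can tune $B_k^p$ by the rule that \cite{HAM} uses for optimistic dual averaging.

\begin{thm}\label{thm:adapt}
Let $R<\infty$, so that $\Omega$ is compact. Take $a_k=1$ and $B_k^p=(1+\sum_{i<k}\|e_i^p\|_\star^2)^{1/2}$. With $c=R+N(2+LD)/\rho$, for all $k\ge1$,
\[
\max\{\gap(x_k),\gap(\bar y_k)\}\le\frac{R+c^2L^2/\rho+(G+LD)D}k .
\]
\end{thm}

\begin{proof}
Since $B_i^p\ge1$, Young's inequality gives $\ip{e_i}v-\frac12|v|_i^2\le\sum_p\|e_i^p\|_\star^2/(\rho B_i^p)-\frac\rho4\|v\|^2$ for every $v$. Sum \eqref{eq:step} and add \eqref{eq:opt} to get
\[
k\ip{U(\bar y_k)}{q-\bar y_k}\le\psi_k(q)+\sum_p\sum_{i=1}^k\frac{\|e_i^p\|_\star^2}{\rho B_i^p}-\frac\rho4\sum_{i=1}^k\|d_i\|^2 .
\]
Let $Z=(\sum_{i=1}^k\|e_i\|_\star^2)^{1/2}$. Then $\psi_k(q)\le(1+Z)R$ and $\sum_{i=1}^k\|d_i\|^2\ge Z^2/L^2$. As $\|e_i\|_\star\le LD$, we have $B_{i+1}^p\le(1+LD)B_i^p$. Therefore
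\[
\sum_{i=1}^k\frac{\|e_i^p\|_\star^2}{B_i^p}=\sum_{i=1}^k\frac{(B_{i+1}^p)^2-(B_i^p)^2}{B_i^p}\le(2+LD)(B_{k+1}^p-1)\le(2+LD)Z .
\]
Thus $k\gap(\bar y_k)\le R+cZ-\rho Z^2/(4L^2)\le R+c^2L^2/\rho$. The bound for $x_k$ follows from $\|x_k-\bar y_k\|\le D/k$.
\end{proof}

\section{Examples}

\subsection*{Example 1. Entropy on the Simplex}

Let $\Omega^p$ be the unit simplex with the $\ell_1$ norm, and let $\vartheta^p(x^p)=\log n_p+\sum_ix_i^p\log x_i^p$. Then $\rho=1$ and $C^p$ is the softmax map. In every $L$-Lipschitz monotone game, Theorem~\ref{thm:fast} gives
\[
\gap(x_{k+1})\le\frac{8L}k\sum_p\log n_p .
\]
For instance, take a two-player zero-sum game with $n$ actions each, and a $C^2$ concave-convex payoff whose second partial derivatives lie in $[-1,1]$. We may take $L=2$, so the gap is at most $32\log n/k$. The Euclidean Lipschitz constant, which governs the bounds of \cite{CZ,SNB}, can be of order $n$ here. The reduction of \cite{A2L} covers only the bilinear case.

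\subsection*{Example 2. Unconstrained Games in $\ell_r$}

Let $\Omega^p=\R^{n_p}$ with the $\ell_r$ norm, $1<r\le2$, and let $\vartheta^p=\frac12\|\cdot\|_r^2$, so that $\rho=r-1$. In Theorem~\ref{thm:fast} we then have $U(x_k)=\frac{4L}{\rho k}\nabla\vartheta(y_k)$ and $\|\nabla\vartheta(y_k)\|_\star=\|y_k\|$. Undoing the normalization in \eqref{eq:dist} gives $\|y_k-x^\star\|^2\le2\|x^\star\|^2/\rho$. Hence, in every dimension,
\[
\|U(x_k)\|_\star\le\frac{4L\|x^\star\|}{(r-1)k}\Big(1+\sqrt{\tfrac2{r-1}}\Big).
\]

\section{Conclusions}

A single integral condition decides whether a nonincreasing discount guarantees convergence of DMD, and in monotone games a vanishing discount selects an exact Nash equilibrium. Discounting in the dual space can be limited to the rate $t^{-1/2}$. Discounting in the primal space, with an optimistic step, reaches the same equilibrium with gap $O(LR/(\rho k))$ in every norm. The matching lower bound is attained on Euclidean balls, and we do not know whether $\log n/k$ is the best rate on the simplex itself. We have also not obtained the optimal constant when $L$ is unknown.

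\appendix

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Since $F$ is a sum of nonnegative terms, one per player, we treat one player and drop the index. For type (i), use $F(q,z)\ge\frac\rho2\|q-C(z)\|^2$. Otherwise, for every small $r>0$, $\vartheta$ is continuous and strictly convex on the compact set $K=\{y\in\Omega:\|y-q\|\le r\}$. Suppose that $x=C(z)$ and $\ell=\|x-q\|\ge r$. Put $q_s=q+s(x-q)/\ell$ and $\phi(s)=F(q_s,z)$. On $[0,\ell]$, $\phi$ is convex and nonnegative with $\phi(\ell)=0$, so it is nonincreasing. Hence
\[
F(q,z)\ge\phi(0)-2\phi(r/2)+\phi(r)=\vartheta(q)-2\vartheta\big(\tfrac{q+q_r}2\big)+\vartheta(q_r).
\]
By compactness and strict convexity, the right side has a positive lower bound independent of $z$. This proves the second claim. Moreover, since $z\in\partial\vartheta(x)$,
\[
F(q,z)\ge\phi(0)-\phi(r)=\vartheta(q)-\vartheta(q_r)+\tfrac r\ell\ip z{x-q}\ge-\max_K\vartheta+\tfrac r\ell\big(\vartheta(x)-\vartheta(q)\big).
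\]
By supercoercivity this tends to infinity with $\ell$, which proves the first claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
(i) Let $q=C(0)$, and let $K_r$ be the closed ball of radius $r$ about $q$. On $\Omega\cap K_r$, the map $x\mapsto\argmax_{y\in K_r}[\ip{U(x)}y-\epsilon\vartheta(y)]$ has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $x_r$. By the sum rule \cite[Thm.~23.8]{Rock}, $U(x_r)=\epsilon z+\nu$, where $x_r=C(z)$ and $\nu$ is normal to $K_r$ at $x_r$. By \eqref{eq:hypo} with $w=0$,
\[
\epsilon\ip z{x_r-q}\le\ip{U(x_r)}{x_r-q}\le\ip{U(q)}{x_r-q}+\mu\ip z{x_r-q}.
\]
Since $\ip z{x_r-q}\ge\vartheta(x_r)$, we get $(\epsilon-\mu)\vartheta(x_r)\le\ip{U(q)}{x_r-q}$. By supercoercivity, $x_r$ is bounded independently of $r$. For large $r$ we therefore have $\nu=0$ and $x_r\in E_\epsilon$.

For uniqueness, let $x,x'\in E_\epsilon$, $z=U(x)/\epsilon$ and $z'=U(x')/\epsilon$. Since $\epsilon>\mu$, \eqref{eq:hypo} gives $F(x,z')+F(x',z)=\ip{z-z'}{x-x'}\le0$. Hence $x=x'$.

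(ii) This is Minty's argument. Let $x\in E_\mu$. If $\mu>0$, apply \eqref{eq:hypo} with $z=U(x)/\mu$ to see that $x$ lies in \eqref{eq:minty}. If $\mu=0$, use $\ip{U(q)}{x-q}\ge\ip{U(x)}{x-q}\ge0$.

Conversely, let $x$ lie in \eqref{eq:minty} and let $q\in\rint\Omega$. For $0<s<1$, the point $q_s=x+s(q-x)$ lies in $\rint\Omega$, so $q_s=C(w_s)$ for some $w_s$. As $x-q_s$ is a negative multiple of $q-q_s$,
\[
\ip{U(q_s)}{q-q_s}\le\mu\ip{w_s}{q-q_s}\le\mu\big(\vartheta(q)-\vartheta(q_s)\big).
\]
Letting $s\to0$ and using lower semicontinuity gives $\ip{U(x)}{q-x}\le\mu(\vartheta(q)-\vartheta(x))$. This extends to all $q\in\Omega$, because $\vartheta$ is continuous along segments in $\Omega$ \cite[Cor.~7.5.1]{Rock}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Once $x_i$ has been chosen, $i\le k$, pick a unit vector $v_i$ orthogonal to $v_1,\dots,v_{i-1},x_1^1,\dots,x_i^1$, and a unit vector $w_i$ orthogonal to $w_1,\dots,w_{i-1},x_1^2,\dots,x_i^2$. Put $w_{k+1}=0$ and
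\[
H=\sum_{j=1}^k(w_j-w_{j+1})v_j^\top,\qquad b=\frac{w_1}{\sqrt k},\qquad\mathcal U^2=-\mathcal U^1=\ip{x^2}{Hx^1-b}.
\]
By orthogonality, $U(x_i)=(-H^\top x_i^2,\,Hx_i^1-b)$ involves only $v_j,w_j$ with $j\le i$, so the construction is consistent. The game is monotone and $\|H\|_2\le2$. Take $q^1=k^{-1/2}\sum_jv_j$ and $q^2=-k^{-1/2}\sum_jw_j$. Then $Hq^1=b$ and $H^\top q^2=-v_k/\sqrt k$, which is orthogonal to $x_k^1$. Hence
\[
\gap(x_k)\ge\ip{q^2}{Hx_k^1-b}-\ip{x_k^2}{Hq^1-b}=-\ip{q^2}b=\frac1k .\qedhere
\]
\end{proof}

\end{document}
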